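\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\a{\alpha}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}

\begin{document}
\title{Optimal Resistor Networks and Perfect Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a(\a)$ be the least average resistance that large graphs of average degree $\a$ can have. What do the optimal graphs look like when $\a$ is not an integer, so that no regular graph is available? Between any two large consecutive integers we answer this, and find $a(\a)$ exactly, at infinitely many points. At each of them the optimal graphs converge locally to a single periodic tree, in which the vertices of one degree form a perfect code or a close relative of one. The function $a$ has a corner at each of these points, so the problem has infinitely many phase transitions. The values we find determine $a(\a)$ everywhere up to an error $O(\a^{-8})$, and the same trees solve the problem of maximising the number of spanning trees.

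We also show, for every $\a>2$, that deleting the leaves of an optimal graph destroys all vertices of linear degree, and we prove the lower bound on $a$ conjectured by Johnson and Walters.
\end{abstract}

\section{Introduction}

In this paper a graph, which may have multiple edges, is an electrical network with a unit resistor on every edge. Let $A(G)$ be the effective resistance between two distinct vertices of $G$, averaged over all pairs. For $\a\ge2$ let $a(\a)$ be the limit, as $n\to\infty$, of the least value of $A(G)$ among graphs with $n$ vertices and at most $\a n/2$ edges. A sequence of such graphs is \emph{asymptotically optimal} if $n\to\infty$ and $A(G)\to a(\a)$.

Johnson and Walters~\cite{JW} proved that $a$ exists and is convex, that $a(\a)\ge2/(\a-1)$, and that $a(d)\le 2f_0(d)$ for integers $d\ge3$, where
\[
f_0(x)=\frac{x-1}{x(x-2)}.
\]
Their main open problem is to find $a$. At an integer the natural candidate is a regular graph of large girth. Between integers one must choose both the degrees and their arrangement, and any two vertices interact, however far apart they are. Our main aim is to show that the following trees are the right choice.

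\begin{defn}
Let $d\ge3$, $d'=d\pm1$, $r\ge1$ and $1\le j\le d$ be integers. The \emph{crystal} $T(d,d',r,j)$ is the infinite tree whose vertices fall into layers $0,\dots,r$ as follows. A vertex in layer $0$, called a \emph{defect}, has $d'$ neighbours, all in layer $1$. For $0<i<r$, a vertex in layer $i$ has one neighbour in layer $i-1$ and $d-1$ in layer $i+1$. A vertex in layer $r$ has $j$ neighbours in layer $r-1$ and $d-j$ in layer $r$.
\end{defn}

When $j=1$ the balls of radius $r$ about the defects partition the vertices: the defects form a perfect code. When $j=d$ these balls partition the edges. The two non-regular cores constructed in~\cite{JW} are locally $T(3,4,1,3)$ and $T(3,4,1,2)$.

Relative to layer $0$, layer $i$ has frequency $d'(d-1)^{i-1}$ for $0<i<r$, and layer $r$ has frequency $d'(d-1)^{r-1}/j$. Put
\[
V_r=1+\sum_{i=1}^{r-1}d'(d-1)^{i-1},\qquad S_r=d'(d-1)^{r-1},\qquad N(r,j)=V_r+\frac{S_r}{j}.
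\]
Then the crystal $T$ has average degree $\a(T)=d+(d'-d)/N(r,j)$. Let $B(T)$ be the resistance from a vertex of $T$ to infinity, averaged with these frequencies.

\begin{theorem}\label{t:main}
There is an absolute constant $d_0$ such that the following hold for every crystal $T=T(d,d',r,j)$ with $d\ge d_0$, where $\a=\a(T)$.
\begin{enumerate}
\item[(i)] $a(\a)=2B(T)$.
\item[(ii)] Every asymptotically optimal sequence converges locally to $T$.
\item[(iii)] The function $a$ is not differentiable at $\a$.
\end{enumerate}
\end{theorem}
\noindent
For instance, the crystal $T(d,d+1,1,d)$ gives
\[
a\left(\frac{2d(d+1)}{2d+1}\right)=\frac{2(d-1)(d+1)^3+2d^4}{d(d+1)(2d+1)(d^2-d-1)}.
\]
Since $d_0$ does not depend on $r$, the corners of $a$ accumulate at every large integer from both sides. In particular, no finite list of analytic formulae describes $a$ on $[d,d+1]$.

The proof gives structural information for every large $\a$ (Theorem~\ref{t:structure}), and this determines $a$ very accurately between the crystals. For comparison, the bounds in~\cite{JW} are of order $\a^{-3}$ apart.

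\begin{theorem}\label{t:approx}
Let $\bar a$ be the piecewise linear function through the points $(d,2f_0(d))$ for integers $d\ge d_0$, and the points $(\a(T),2B(T))$ for crystals with $d\ge d_0$ and $r=1$. Then $a(\a)=\bar a(\a)+O(\a^{-8})$.
\end{theorem}

In fact the crystals minimise the trace of every resolvent $(L+t)^{-1}$, $t>0$, of the Laplacian. As a result they also solve an older problem. Let $\tau(G)$ be the number of spanning trees of $G$, and let $h(\a)=\limsup_n\max_G\frac1n\log\tau(G)$, where $G$ has $n$ vertices and at most $\a n/2$ edges.

\begin{theorem}\label{t:trees}
Let $T$ and $\a$ be as in Theorem~\ref{t:main}. Then $h(\a)$ is the tree entropy of $T$, every sequence attaining $h(\a)$ converges locally to $T$, and $h$ is not differentiable at $\a$.
\end{theorem}

Our last two results hold for small $\a$ as well. Conjectures~2 and~3 of~\cite{JW} predict one threshold for optimal graphs to have linearly many leaves, and one for them to have a vertex of linear degree. Johnson and Walters suggest that these thresholds may be equal. The next theorem shows that the two conjectures are equivalent, with the same threshold.

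\begin{theorem}\label{t:hub}
Let $\a>2$. In any asymptotically optimal sequence, the graphs obtained by deleting the leaves have maximum degree $o(n)$. If the graphs are exactly optimal, then their maximum degree is the number of leaves plus $o(n)$.
\end{theorem}

Finally, we prove Conjecture~1 of~\cite{JW}.

\begin{theorem}\label{t:lower}
Let $f$ be the largest convex function on $[2,\infty)$ with $f(2)\le1$ and $f\le f_0$ on $(2,\infty)$. Then $a(\a)\ge2f(\a)$ for all real $\a\ge2$.
\end{theorem}

\subsubsection*{Motivation}

For experimental designs with blocks of size two, minimising $A(G)$ is A-optimality and maximising $\tau(G)$ is D-optimality; see Bailey and Cameron~\cite{BC}. Non-integer average degree is the usual case, in which the treatments cannot be equally replicated.

McKay~\cite{McKay} found the largest growth rate of $\tau$ among regular graphs, and Lyons~\cite{L05} showed that the growth rate depends only on the local limit. The recent preprint~\cite{AR} shows that graphs with the most spanning trees are almost regular. Our concern is the next question: how the two degrees are arranged. The analogous extremal problem for the spectral radius is studied in~\cite{BEH,CGM}.

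The picture that we obtain has a well known one-dimensional counterpart. Repelling particles on a line spread out as evenly as they can (Hubbard~\cite{Hub}), and their energy has infinitely many corners as a function of density (Bak and Bruinsma~\cite{BB}). Our switching argument is a version, for trees, of the non-crossing principle used in that theory~\cite{ALD}.

\subsubsection*{Layout of the Paper}

Sections~\ref{s:defs} and~\ref{s:back} set up the rooted model of~\cite{JW} and some standard facts about trees. In Section~\ref{s:limits} we show that optimal graphs converge to trees which no finite modification can improve. We use this to prove Theorem~\ref{t:hub} in Section~\ref{s:hub}, and to find the structure of optimal graphs in Section~\ref{s:structure}. Theorems~\ref{t:main}, \ref{t:approx} and~\ref{t:trees} follow in Section~\ref{s:values}. We prove Theorem~\ref{t:lower} in Section~\ref{s:lower} and end with some open problems.

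\section{Definitions and Notation}\label{s:defs}

A \emph{rooted graph} $G$ has a root $\rho$, $n$ other vertices and $e$ edges. The word `vertex' will exclude the root, and the degree $d_x$ includes the \emph{root edges} $x\rho$. Walks, distances and balls are taken in $G-\rho$, with each vertex remembering its root edges. We call a rooted graph, finite or not, a \emph{tree} if $G-\rho$ is a tree and all its vertices have finite degree.

Let $L$ be the Laplacian with the row and column of $\rho$ removed. For $t\ge0$ put
\[
g_x=(L+t)^{-1}_{xx},\qquad R_t(G)=\sum_xg_x,\qquad b_t(\a)=\inf\left\{\frac{R_t(G)}n:2e\le\a n\right\}.
\]
When $t=0$, $g_x$ is the resistance from $x$ to the root, which may be infinite. We use three facts from~\cite{JW} (Lemma~3 and Theorems~2, 6 and~12 there).
\begin{itemize}
\item $a=2b_0$.
\item Any graph $G$ can be given a root with $k$ root edges so that $R_0/n\le\frac12A(G)+\frac1{2k}A(G)+\frac1k$.
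\item $b_0(\a)\le1-0.3546(\a-2)$ for $2\le\a\le10/3$.
\end{itemize}

The function $b_t$ is non-increasing, and gluing graphs at their roots shows that it is convex. It is at least $1/(t+\a)$, since $g_x\ge1/(t+d_x)$, and stars with multiple edges show that it tends to zero. So at each $\a>2$ it has a supporting line $x\mapsto\kappa-\mu x$ with $\mu>0$. Fix one, and define the \emph{energy}
\[
E(G)=R_t(G)+2\mu e-\kappa n.
\]
Then $E(G)\ge0$ for every finite rooted graph.

A sequence of rooted graphs is \emph{$(t,\a)$-optimal} if $n\to\infty$, $2e/n\to\a$ and $E=o(n)$. As $E\ge0$ and $\mu>0$, it is enough that $n\to\infty$, $2e/n\le\a+o(1)$ and $R_t/n\le b_t(\a)+o(1)$. Thus such sequences exist, and an asymptotically optimal sequence of unrooted graphs becomes $(0,\a)$-optimal when we add a root with $o(n)$ suitable edges.

\emph{Local convergence} means convergence in distribution of each ball about a uniformly random vertex $o$. Local limits are unimodular~\cite{AL}, so double counting is valid in them. By the \emph{density} of a kind of vertex or edge we mean its expected number per vertex.

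\section{Background and Elementary Remarks}\label{s:back}

The first lemma is the argument of~\cite[Lemma~5]{JW}.

\begin{lemma}\label{l:contract}
Let $t=0$ and let $G$ be a finite connected rooted graph. There is a rooted graph on the same vertices, with no more edges, in which each $x$ has resistance at most $\min(g_x,1)$ to the root. In particular $\sum_x\max(g_x-1,0)\le E(G)$.
\end{lemma}
\begin{proof}
While some $x$ has resistance more than $1$, merge it into a neighbour, delete loops, and reintroduce $x$ as a leaf at the root. No resistance increases, and each vertex is treated at most once. The final graph has non-negative energy.
\end{proof}

Give a walk $x_0x_1\dots x_k$ the \emph{weight} $\prod_{i=0}^k(t+d_{x_i})^{-1}$. Then $g_x$ is the total weight of the closed walks from $x$. We take this as the definition of $g_x$ in an infinite tree; for $t=0$ and no root edges it is the resistance to infinity.

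In a finite graph let $\tilde g_x\le g_x$ be the weight of the \emph{contractible} closed walks from $x$, meaning those that vanish on cancelling backtracks. This is the value of $g$ at a lift of $x$ to the universal cover of $G-\rho$, where each lift keeps its root edges. Define $\tilde R_t$ and $\tilde E$ using $\tilde g$ in place of $g$.

\begin{lemma}\label{l:cover}
Every finite rooted graph $G$ has $\tilde E(G)\ge0$.
\end{lemma}
\begin{proof}
The graph $G-\rho$ has finite covers of girth tending to infinity. For $s>0$ the walk series is dominated by a geometric one, so $R_s$ per vertex of these covers tends to $\tilde R_s(G)/n$. This proves the lemma when $t>0$.

Let $t=0$ and choose $W>2\mu(1+\sqrt W)$. Since $\tilde R_0\ge\tilde R_s$, it suffices to show that every finite rooted graph satisfies
\begin{equation}\label{e:penalty}
R_s+2\mu e-\kappa n\ge-Wsn,
\end{equation}
and then to apply this to the covers and let $s\to0$. Minimise
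\[
\tr\,(L+\diag(k+v))^{-1}+2\mu\sum_xk_x+W\sum_xv_x
\]
over integers $k_x\ge0$ and reals $v_x\ge0$. Let $Y$ be the inverse matrix at the minimum, and let $w_x=(Y^2)_{xx}\ge Y_{xx}^2$. Raising $k_x$ by one lowers the trace by $w_x/(1+Y_{xx})$. Hence $w_x\le2\mu(1+\sqrt{w_x})$, so $w_x<W$. The derivative in $v_x$ is $W-w_x>0$, so $v=0$. The minimum therefore corresponds to a graph with $k_x$ extra root edges at each $x$, and is at least $\kappa n-2\mu e$. Comparing with $k\equiv0$, $v\equiv s$ gives~\eqref{e:penalty}.
\end{proof}

We need long walks to be negligible. If $t>0$, call every rooted graph \emph{$K$-tame}. If $t=0$, call it $K$-tame if every vertex has degree at least two or is a leaf at the root, and the universal cover has no path of $K$ vertices of degree two. \emph{Tame} means $K$-tame for some $K$.

Consider a finite connected set $U$ in a $K$-tame tree. Its volume is $\sum_{x\in U}(t+d_x)$, and its boundary, counting root edges and $t$, is
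\[
\partial=2+\sum_{x\in U}(t+d_x-2).
\]
If $t>0$ then $\partial\ge t|U|$, so the volume is at most $(1+2/t)\partial$. If $t=0$ then the vertices of degree at least three have volume at most $3\partial$, and there are at most $3K\partial$ of degree two, so the volume is at most $(6K+3)\partial$. By Cheeger's inequality~\cite[Chapter~6]{LP}, the random walk that crosses each edge from $x$ with probability $1/(t+d_x)$ has spectral radius at most some $\vartheta(t,K)<1$. Rotating closed walks, we deduce that in any $K$-tame graph, for each vertex $x$ and $k\ge1$,
\begin{equation}\label{e:tail}
\text{the contractible closed walks of length $k$ that visit $x$ weigh at most }k\vartheta^k.
\end{equation}

Next we recall the usual recursions on a tame tree. The \emph{branch} at $x$ along an edge $xy$ consists of that edge and everything beyond it. Its \emph{top} is $y$, \emph{depth} is distance from $y$, and its \emph{children} are the other branches at $y$. Let $u_v$ be the weight of the walks from $v$ to $y$ that avoid $x$; this is the potential at $v$ when $x$ is held at potential $1$. The parameters of the branch are
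\[
q=u_y,\qquad c=1-q,\qquad z=\sum_vu_v^2,
\]
so that $c$ is its conductance. The spectral radius bound gives $z<\infty$. A root edge counts as a branch with $q=z=0$. Summing over the branches at $x$, put
\[
C_x=t+\sum c_i,\qquad M_x=1+\sum z_i,\qquad\text{so that}\qquad g_x=1/C_x.
\]
If $C$ and $M$ are the same sums over the children of a branch, then
\begin{equation}\label{e:rec}
q=\frac1{1+C},\qquad z=q^2M.
\end{equation}
We always have $c>0$. Otherwise $t=0$ and $u\equiv1$, so the branch would be finite with no root edge, contrary to tameness.

If the two branches along an edge $xy$ have parameters $q,z$ at $x$ and $q',z'$ at $y$, then
\begin{equation}\label{e:edge}
g_x=\frac{q'}{1-qq'},\qquad g_y=\frac q{1-qq'}.
\end{equation}
Finally, split a closed walk at its first and last visits to $x$. For $v$ in a branch at $x$ this gives $g_v=g_v^0+u_v^2g_x$, where $g_v^0$ depends only on the branch. In other words,
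\begin{equation}\label{e:branch}
\text{a branch attached at $x$ contributes a constant plus $zg_x$ to }\sum_vg_v.
\end{equation}

\section{Limits of Optimal Graphs}\label{s:limits}

We first tidy an optimal sequence so that it has a limit.

\begin{lemma}\label{l:limit}
Every $(t,\a)$-optimal sequence has a subsequence that can be changed into a $(t,\a)$-optimal sequence $(H_n)$ of $4$-tame graphs with uniformly integrable degrees, converging locally to a random tree. The change consists of merging $o(n)$ vertices with the root, including all those of degree above $\sqrt n$, deleting $o(n)$ loops, and adding $o(n)$ root edges. In the limit $\E g_o=b_t(\a)$, and if the limit has no root edges then $\E d_o=\a$.
\end{lemma}
\begin{proof}
Pass to a subsequence along which $\frac1n\sum_{d_x\le k}d_x$ converges for each $k$. If $k_n\le\sqrt n$ tends to infinity slowly enough, then the degrees not exceeding $k_n$ are uniformly integrable. Merge the other $o(n)$ vertices with the root. This does not increase $R_t$. Deleting a loop saves $2\mu$, and $E\ge0$, so only $o(n)$ loops arise.

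Suppose that $t=0$. A leaf attached to a vertex $y$ has $g\ge1+1/d_y$, and the middle vertices of a path of four vertices of degree two have $g\ge6/5$. By Lemma~\ref{l:contract} and uniform integrability there are $o(n)$ vertices of these two kinds. Give each of them two root edges.

Uniform integrability of the degrees implies that some subsequence converges locally~\cite[Theorem~3.1]{BLS}. By Lemma~\ref{l:cover}, $\sum_x(g_x-\tilde g_x)=o(n)$. A vertex on a cycle whose length and degrees are at most $k$ has $g_x-\tilde g_x\ge(t+k)^{-k-1}$, so the limit is a tree. The last sentence follows from~\eqref{e:tail} and uniform integrability.
\end{proof}

Fix such a limit, and call the trees in its support \emph{ground states}. Every ball in a ground state occurs about a positive proportion of the vertices of $H_n$.

A \emph{surgery} starts from a disjoint union $F$ of finitely many tame trees, with a common root. It adds and deletes finitely many vertices and edges, and produces another such union $F'$. Its \emph{cost} $\Delta$ is the change in $\sum_vg_v+2\mu e-\kappa n$, where the sums are compared vertex by vertex. This converges absolutely by~\eqref{e:branch}.

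\begin{lemma}\label{l:surgery}
Consider a surgery of cost $\Delta$ with $F$ and $F'$ both $K$-tame, where $K\ge4$. Let $U$ be the set of vertices that are added or deleted or whose edges change.
\begin{enumerate}
\item[(i)] For each $\eta>0$ there is $\ell=\ell(\eta,t,K,|U|)$ with the following property. Suppose that a finite $K$-tame graph contains an induced copy of the $\ell$-neighbourhood of $U$ in $F$, with the same degrees. Then performing the surgery there keeps the graph $K$-tame and increases $\tilde E$ by at most $\Delta+\eta$.
\item[(ii)] If $F$ is a union of ground states, then $\Delta\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $\ell\ge K$, which preserves tameness. Walks avoiding $U$ keep their weight and their contractibility. Closed walks of length at most $\ell$ that visit $U$ are the same in the finite graph as in the forest, both before and after the surgery. By~\eqref{e:tail}, the longer contractible ones weigh at most $|U|\sum_{k>\ell}k\vartheta^k$ in each of these four graphs.

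(ii) Suppose that $\Delta<0$ and take $\eta=|\Delta|/2$. In each tree of $F$ choose a ball containing its part of the $(\ell+1)$-neighbourhood of $U$. Each of these balls has linearly many copies in $H_n$, and each copy meets a bounded number of others. So we can perform the surgery at linearly many disjoint places. As $\tilde E(H_n)=o(n)$, this contradicts Lemma~\ref{l:cover}.
\end{proof}

Note that a surgery may use several copies of the same ground state.

\section{Hubs and Leaves}\label{s:hub}

A root edge helps only one vertex, while any other edge helps two. The following surgery exploits this.

\begin{lemma}\label{l:line}
If a vertex $x$ of a ground state has a root edge, then $C_x\le3/2$.
\end{lemma}
\begin{proof}
Suppose that $C=C_x-1>1/2$. Take $k$ copies of the tree, delete the root edge in each, join the copies of $x$ in a path, and join the two ends of the path to the root. This uses one extra edge. In an infinite path with conductance $C$ to the root at every vertex, the resistance is $(C^2+4C)^{-1/2}$. So by~\eqref{e:branch},
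\[
\Delta=kM_x\left(\frac1{\sqrt{C^2+4C}}-\frac1{C+1}\right)+o(k).
\]
This is negative for large $k$, contradicting Lemma~\ref{l:surgery}.
\end{proof}

\begin{lemma}\label{l:leaf}
If $t=0$, then every vertex of a ground state that has a root edge is a leaf.
\end{lemma}
\begin{proof}
Let $xy$ be a non-root edge, and let $C_1,C_2$ be the total conductances of the other branches at $x$ and at $y$. Contracting $xy$ saves a vertex and an edge, and lowers the resistance at both ends to $1/(C_1+C_2)$. Hence
\[
\frac{2+C_1+C_2}{C_1+C_2+C_1C_2}-\frac1{C_1+C_2}=g_x+g_y-\frac1{C_1+C_2}\le\kappa-2\mu\le b_0(2)\le1.
\]
This rearranges to
\begin{equation}\label{e:contr}
(1/C_1-C_1)+(1/C_2-C_2)\le1.
\end{equation}

Now suppose that $x$ has a root edge and is not a leaf. By Lemma~\ref{l:line} its other branches have total conductance at most $1/2$, so none is a root edge. For each of them $C_1\le3/2$, so~\eqref{e:contr} gives $C_2>1/3$ and $c>1/4$. Thus there is just one other branch. Then $C_1=1$, so $C_2>3/5$ and $3/8<c\le1/2$.

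Take four copies of the tree, delete the copies of $x$ and their root edges, and attach the four branches to one new vertex. The cost is
\[
\Delta=\frac{1+4z}{4c}-\frac{4(1+z)}{1+c}+3\kappa-8\mu.
\]
This decreases with $z$, and $z\ge(1-c)^2$. Therefore
\[
\Delta\le3b_0(8/3)-\left(3c-10+\frac{20}{1+c}-\frac5{4c}\right).
\]
The bracket is concave on $[3/8,1/2]$ and is at least $7/3$ at both ends. Since $3b_0(8/3)\le2.2908<7/3$, we get $\Delta<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hub}]
Take any subsequence, add a root, and apply Lemma~\ref{l:limit}. An edge from a vertex of degree above $\sqrt n$ to a non-leaf becomes either a loop or a root edge at a non-leaf. There are $o(n)$ loops, and by Lemma~\ref{l:leaf} and uniform integrability there are $o(n)$ such root edges. This proves the first statement.

For the second it is enough to show that in an exactly optimal graph all leaves have the same neighbour. Suppose that $x\ne y$ carry $k\ge1$ and $l\ge1$ leaves. If we move leaves between them, the total resistance is an affine function of $k$ plus $kl$ times the resistance between $x$ and $y$. This is strictly concave, so it is reduced by moving all these leaves to one of the two vertices.
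\end{proof}

\section{The Structure of Optimal Graphs}\label{s:structure}

In this section and the next, $\a$ and $d$ are larger than a suitable absolute constant. All implied constants are absolute; in particular they do not depend on $t$ or $r$.

\subsection{Two Degrees}

\begin{lemma}\label{l:degrees}
Ground states have no root edges, and all their degrees are $\lfloor\a\rfloor$ or $\lceil\a\rceil$.
\end{lemma}
\begin{proof}
Put $D=t+\a$. We first show that every $C_x$ is large, and then that these conductances are nearly equal.

\subsubsection*{Step 1: $C_x\ge D/2+1$}
Let $k=\lceil\a/2\rceil+2$. The $k$-regular tree has $q\le1/(k-1)$, and so $g\le1/(t+k-2)$. Applying Lemma~\ref{l:cover} to a $k$-regular graph gives
\[
\frac1D+\mu\a\le\kappa\le\frac1{t+k-2}+\mu k,
\]
and hence $\mu\le3/D^2$. Joining two copies of $x$ by a new edge costs $2\mu-2M_x/(C_x(C_x+2))$. So $C_x(C_x+2)\ge D^2/3$, which gives the claim.

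By Lemma~\ref{l:line} there are now no root edges, so $\E d_o=\a$. In~\eqref{e:rec} we have $C\ge D/2$, so $q\le2/D$. Moreover every branch has
\[
\zeta:=z/c\le4/D^2.
\]
Indeed, truncate the sum defining $z$ at a finite depth and use induction: the bound for the children gives $\zeta\le(1+4C/D^2)/(C(1+C))\le4/D^2$.

\subsubsection*{Step 2: $d_y\le d_x+1$}
Take $x$ and $y$ in disjoint ground states, and move a branch with parameters $c,z,\zeta$ from $y$ to $x$. (If $y$ has no edges then $C_y\le C_x$, and the bounds on $C_y$ below are trivial.) The cost is
\[
\frac{M_y-z}{C_y-c}-\frac{M_y}{C_y}+\frac{M_x+z}{C_x+c}-\frac{M_x}{C_x}.
\]
As this is non-negative,
\begin{equation}\label{e:move}
\frac{M_y-\zeta C_y}{C_y(C_y-c)}\ge\frac{M_x-\zeta C_x}{C_x(C_x+c)}.
\end{equation}
The denominators differ by $(C_x+C_y)(C_y-C_x-c)$. We use~\eqref{e:move} three times.

First, $M_v-\zeta C_v=1+O(C_v/D^2)$ for every $v$. Choosing $x$ with $d_x\le\a$, so that $C_x\le D$, we get $C_y=O(D)$ for all $y$.

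Both numerators are therefore $1+O(1/D)$, and~\eqref{e:move} gives $C_y\le C_x+O(1)$ for all $x$ and $y$. So any two values of $q$ differ by $O(D^{-2})$. Since $\zeta=q^2(1+O(1/D))$, any two values of $\zeta$ differ by $O(D^{-3})$.

Both numerators now have the form $1-t\zeta+\sum c_i(\zeta_i-\zeta)=1-t\zeta+O(D^{-2})$, and~\eqref{e:move} gives $C_y\le C_x+1+O(1/D)$. But $C_y-C_x=(d_y-d_x)c+O(1/D)$ and $c=1-O(1/D)$. Hence $d_y\le d_x+1$, and the lemma follows as $\E d_o=\a$.
\end{proof}

\subsection{Defects Repel}\label{s:repel}

Fix $d$, $d'=d\pm1$ and $r\ge1$, and now put $D=t+d$. In this subsection trees have no root edges and all degrees are $d$ or $d'$. Vertices of degree $d'$ are \emph{defects}, and a tree is \emph{$k$-separated} if any two defects are at distance at least $k$.

The cost of a surgery involves both $q$ and $z$. To handle them together we let $t$ vary in the complex disc $\Gamma=\{s:|s-t|\le D/2\}$. For a branch with top $y$ the recursion~\eqref{e:rec} becomes
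\begin{equation}\label{e:crec}
q(s)=\frac1{s+d_y-\sum q_i(s)},
\end{equation}
with at most $d$ terms in the sum. On $\Gamma$ this preserves the bound $|q|\le3/D$. If two branches have tops of the same degree then, with $\eps=9/D$,
\begin{equation}\label{e:lip}
q-\hat q=q\hat q\sum(q_i-\hat q_i),\qquad\text{so}\qquad|q-\hat q|\le\eps\max_i|q_i-\hat q_i|.
\end{equation}
Thus the recursion is a contraction. Iterating it from zero defines holomorphic functions $q(s)$ with $|q(s)|\le3/D$, whose values at $t$ are the original $q$. Differentiating~\eqref{e:crec} and comparing with~\eqref{e:rec} shows that $z=-\dot q$, where a dot denotes the derivative at $s=t$.

Take two edges in disjoint trees, one formed by branches $1$ and $2$ and the other by branches $3$ and $4$. A \emph{switch} replaces them by edges formed by $1,4$ and by $3,2$. By~\eqref{e:edge} and~\eqref{e:branch}, the two branches along an edge contribute a constant plus $(zq'+z'q)/(1-qq')$, which is the derivative of $\log(1-qq')$. So the cost of the switch is
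\begin{equation}\label{e:switch}
\Delta=\frac{\dot X}{1+X(t)},\qquad\text{where}\qquad X=\frac{(q_1-q_3)(q_2-q_4)}{(1-q_1q_2)(1-q_3q_4)}.
\end{equation}

Let $\bar q$ belong to the branch with no defects, and $\bar q+\theta_i$ to the branch with exactly one defect, at depth $i$. Then $\theta_0=(d-d')(1-\bar q)\bar q(\bar q+\theta_0)$ and $\theta_i=\bar q(\bar q+\theta_i)\theta_{i-1}$. So
\[
\theta:=\theta_{r-1}=(d-d')(1-\bar q)\prod_{i=0}^{r-1}\bar q(\bar q+\theta_i)
\]
does not vanish on $\Gamma$. At $s=t$ every branch has $\dot q/q=-z/q\le-q\le-1/(D+1)$, while $1-\bar q$ has logarithmic derivative $O(D^{-2})$. Hence
\begin{equation}\label{e:theta}
\dot\theta/\theta(t)\le-1/D.
\end{equation}

We use $\theta$ as a unit, and write $\xi=(q-\bar q)/\theta$ for each branch. Call a branch \emph{near} if the least depth of a defect in it is $r-1$, and \emph{far} if it has no defect at depth $r-1$ or less. The next lemma says that the deeper defects, although there may be infinitely many, have little effect.

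\begin{lemma}\label{l:xi}
In a $(2r-1)$-separated tree, far branches have $|\xi|\le2\eps$ and near branches have $|\xi-1|\le2\eps$, throughout $\Gamma$. In a $2r$-separated tree, near branches have $|\xi-1|\le2\eps^2$.
\end{lemma}
\begin{proof}
Fix $s$, and let $\eta<\infty$ be the supremum of $|\xi|$ over near and far branches. The children of a far branch are near or far, so~\eqref{e:lip} gives $|\xi|\le\eps\eta$ for far branches.

In a near branch, consider the path from the top to a defect at depth $r-1$. This path has length $r-1$, so by separation every branch hanging from it is near or far. Compare with the branch in which this defect is the only one, applying~\eqref{e:lip} up the path. We get $|\xi-1|\le\eps\eta$. Thus $\eta\le1+\eps\eta$, and so $\eta\le2$. If the tree is $2r$-separated then all the hanging branches are far, and the same comparison gives $|\xi-1|\le\eps\cdot2\eps$.
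\end{proof}

Call a vertex \emph{outer} if it is at distance at least $r$ from every defect. All branches at an outer vertex are near or far, and its \emph{type} is the number of near ones.

\begin{lemma}\label{l:switch}
There is $\gamma=\gamma(t,d,r)>0$ such that two trees admit a switch of cost at most $-\gamma$ in each of the following cases.
\begin{enumerate}
\item[(i)] Both are $(2r-1)$-separated, the first has an edge whose two branches are near, and the second has an edge whose two branches are far.
\item[(ii)] Both are $2r$-separated, all types in both lie in $[k,l]$ where $l\ge k+2$, the first has an outer vertex $x$ of type $l$, and the second has an outer vertex $y$ of type $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Switch the two edges. By Lemma~\ref{l:xi}, $X=\theta^2Y$, where $Y$ is holomorphic and $Y=1+O(1/D)$ on $\Gamma$. Cauchy's estimate gives $\dot Y=O(D^{-2})$. So $X(t)\ge\theta(t)^2/2$, and $\dot X/X(t)\le-1/D$ by~\eqref{e:theta}. Now apply~\eqref{e:switch}.

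(ii) Exchange a near branch at $x$ (branch $1$) with a far branch at $y$ (branch $3$). Then $q_1-q_3=\theta(1+O(1/D))$. Branches $2$ and $4$ have tops $x$ and $y$, so $q_2-q_4=q_2q_4\theta\,\Xi$. Here $\Xi$ is the sum of $\xi$ over the other $d-1$ branches at $x$, minus the same sum at $y$.

Lemma~\ref{l:xi} alone would allow the far branches to contribute $O(1)$ to $\Xi$, so we compare them with each other. The top of a far branch at an outer vertex is itself outer, and its type is the number of near children of the branch. So the sum of $\xi$ over the children is that type plus $O(1)$. By the identity in~\eqref{e:lip}, the values of $\xi$ on any two such far branches differ by $O((l-k)/D^2)$.

The sum at $x$ has $l-1$ near and $d-l$ far terms, and the sum at $y$ has $k$ near and $d-1-k$ far terms. Cancel $k$ pairs of near terms, with total error $O(d\eps^2)$, and $d-l$ pairs of far terms, with total error $O((l-k)/D)$. There remain $l-k-1$ near terms at $x$ and as many far terms at $y$. Therefore
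\[
\Xi=(l-k-1)(1+O(1/D))\qquad\text{and}\qquad X=(l-k-1)\,\theta^2q_2q_4Y,
\]
with $Y=1+O(1/D)$ on $\Gamma$. At $s=t$ both $q_2$ and $q_4$ are at least $1/(D+1)$ and have negative derivative, so we finish as in~(i).
\end{proof}

\subsection{Packing the Defects}

Write $\a=d+(d'-d)p$ with $0<p<1$. By Lemma~\ref{l:degrees} the ground states are trees of the kind just studied, and the defects have density $p$. We now show that they are as far apart as the sphere-packing bound allows.

If the ground states are $(2r-1)$-separated, then the balls of radius $r-1$ about the defects are disjoint. Each has $V_r$ vertices and $S_r$ edges leaving it, and the remaining vertices are the outer ones. Let $e_{\rm near}$ be the density of edges between two such balls, and $e_{\rm far}$ the density of edges between two outer vertices. These edges have two near branches and two far branches respectively. Counting ends of edges gives
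\begin{equation}\label{e:count}
2(e_{\rm near}-e_{\rm far})=pS_r-d(1-pV_r)=d\,(pN(r,d)-1).
\end{equation}

\begin{theorem}\label{t:structure}
Let $t\ge0$ and $r\ge1$.
\begin{enumerate}
\item[(i)] If $r=1$ or $p\le1/N(r-1,1)$, then all ground states are $(2r-1)$-separated.
\item[(ii)] If $p\le1/N(r,d)$, then all ground states are $2r$-separated, and every outer vertex has type $\lfloor m\rfloor$ or $\lceil m\rceil$, where $m=pS_r/(1-pV_r)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $r$, noting that $N(r,d)<N(r,1)<N(r+1,d)$. Part~(i) is trivial for $r=1$.

Assume (i) for $r$, and let $p\le1/N(r,d)$. If two defects are at distance $2r-1$ then $e_{\rm near}>0$, and so $e_{\rm far}>0$ by~\eqref{e:count}. Lemma~\ref{l:switch}(i) then contradicts Lemma~\ref{l:surgery}(ii). So the ground states are $2r$-separated. Every edge leaving one of the balls now ends at an outer vertex, so the mean type of an outer vertex is $m$. By Lemma~\ref{l:switch}(ii), the largest and smallest types differ by at most one. This proves~(ii) for $r$.

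If moreover $p\le1/N(r,1)$ then $m\le1$, so all types are at most $1$. The midpoint of two defects at distance $2r$ would be an outer vertex of type at least $2$. This proves~(i) for $r+1$.
\end{proof}

\section{Exact Values}\label{s:values}

\subsection{Proof of Theorem~\ref{t:main}}

We prove the following for all $t\ge0$. By Section~\ref{s:defs}, the case $t=0$ gives Theorem~\ref{t:main}.

\begin{theorem}\label{t:allt}
Let $T=T(d,d',r,j)$ with $d\ge d_0$, let $\a=\a(T)$, and let $t\ge0$. Then $b_t(\a)$ is the average of $g_x$ over $T$. Every $(t,\a)$-optimal sequence, with its root deleted, converges locally to $T$. The function $b_t$ is not differentiable at $\a$.
\end{theorem}
\begin{proof}
Write $N=N(r,j)$. At $p=1/N$ we have $m=j$ in Theorem~\ref{t:structure}. So the ground states are $2r$-separated and every outer vertex has type $j$. Sorting the vertices by distance to the nearest defect, we see that every ground state is $T$. Double counting shows that the layers have their usual frequencies, and Lemma~\ref{l:limit} gives the value of $b_t(\a)$.

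The limit has no root edges, so $H_n$ differs from the original graph in only $o(n)$ vertices and edges. By local convergence, only $o(n)$ vertices of $H_n$ lie within any fixed distance of these changes. Thus every subsequence of the original sequence has a further subsequence converging to $T$, as required.

For the corner, we combine a slightly denser optimal graph with a slightly sparser one and improve the result. Let $\delta>0$ be small. Let $H^+$ and $H^-$ be sequences given by Lemma~\ref{l:limit} for $p=1/N+\delta$ and $p=1/N-\delta$. By gluing copies at the root we may assume that both have $n$ vertices.

If $j=d$, then both limits are $(2r-1)$-separated. By~\eqref{e:count}, the first has $e_{\rm near}\ge\delta$ and the second has $e_{\rm far}\ge\delta$.

If $j<d$, then both limits are $2r$-separated. The first has types $j$ and $j+1$, and the second has types $j$ and $j-1$. In each, the type other than $j$ has density $|pS_r-j(1-pV_r)|=jN\delta\ge\delta$.

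In both cases each limit has a set of sites, of density at least $\delta$, such that Lemma~\ref{l:switch} applies to any site in the first together with any site in the second. Apply Lemma~\ref{l:surgery}(i) with $\eta=\gamma/2$. The radius $\ell$ does not depend on $\delta$, and the limits have degrees at most $d+1$. So we can make $c_0\delta n$ switches between $H^+$ and $H^-$ at well separated places, where $c_0>0$ is independent of $\delta$. Each lowers $\tilde R_t$ by at least $\gamma/2$. The resulting graph has $2n$ vertices and $(\a+o(1))n$ edges, so Lemma~\ref{l:cover} gives
\[
2b_t(\a)\le b_t(\a+\delta)+b_t(\a-\delta)-c_0\gamma\delta/2.
\]
As this holds for all small $\delta$, the function $b_t$ has a corner at $\a$.
\end{proof}

\begin{remark}
A crystal has at most $2r+1$ different branches. Their values of $q$ form an isolated solution of the polynomial system~\eqref{e:crec}, so $B(T)$ is an algebraic number.
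\end{remark}

\subsection{Proof of Theorem~\ref{t:approx}}

Let $t=0$. Since $a$ and $\bar a$ are continuous, we may assume that $\a$ is not an integer. As $N(1,d)=(d+d')/d$, we can label $\lfloor\a\rfloor$ and $\lceil\a\rceil$ as $d$ and $d'$ in such a way that $p\le1/N(1,d)$. By Theorem~\ref{t:structure} there is then $0\le j<d$ such that, in the limit,
\begin{equation}\label{e:class}
\text{no defects are adjacent, and all other vertices have $j$ or $j+1$ defect neighbours.}
\end{equation}
The same is true of the two trees that define $\bar a$ on either side of $\a$. It therefore suffices to show that, for unimodular random trees satisfying~\eqref{e:class}, $\E g_o$ is within $O(d^{-8})$ of a fixed affine function of the defect density $p$.

We use the Bethe functional of statistical physics~\cite{MM}. Given invariantly defined numbers $w_{xy}$ on the directed edges, with $|w_{xy}|\le3/d$, put
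\[
\cF(s,w)=\E\left[\log\Bigl(s+d_o-\sum_{v\sim o}w_{ov}\Bigr)-\frac12\sum_{v\sim o}\log(1-w_{ov}w_{vo})\right]\qquad(s\in\Gamma).
\]
Let $q_{xy}(s)$ belong to the branch at $x$ with top $y$, and put $g_x(s)=1/(s+d_x-\sum_yq_{xy}(s))$. The identity~\eqref{e:edge} remains valid on $\Gamma$. So the derivative of $\cF$ at $w=q(s)$, in a direction $k$, is
\[
\frac12\,\E\sum_{v\sim o}(k_{vo}g_v-k_{ov}g_o),
\]
which vanishes by unimodularity. This has two consequences. The derivative of $\cF(s,q(s))$ at $s=0$ is $\E g_o$, and by Taylor's theorem
\begin{equation}\label{e:taylor}
\cF(s,w)-\cF(s,q(s))=O\bigl(d\sup|w-q(s)|^2\bigr).
\end{equation}

Define holomorphic functions $w_0,w_1$ on $\Gamma$, bounded by $3/d$, by the contraction
\[
\frac1{w_1}=s+d'-(d'-1)w_0,\qquad\frac1{w_0}=s+d-jw_1-(d-1-j)w_0.
\]
Subtracting gives $|w_1-w_0|\le9d^{-2}(2+d|w_1-w_0|)$, so $w_1-w_0=O(d^{-2})$. Let $w_{xy}$ be $w_1$ if $y$ is a defect and $w_0$ otherwise, and let $\eta=\sup|w-q|$. If the top of a branch is not a defect, then it has $j-1$, $j$ or $j+1$ defects among its children. So, as in~\eqref{e:lip},
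\[
\eta\le\eps\eta+9d^{-2}|w_1-w_0|,\qquad\text{whence}\qquad\eta=O(d^{-4}).
\]
The difference in~\eqref{e:taylor} is therefore $O(d^{-7})$ on $\Gamma$, and its derivative at $0$ is $O(d^{-8})$ by Cauchy's estimate.

Finally, $\cF(s,w(s))$ is linear in the densities of the three kinds of vertex allowed by~\eqref{e:class}. These are $p$, $pd'-j(1-p)$ and the remainder, all affine in $p$. Its derivative at $0$ is the affine function we want.\qed

\subsection{Proof of Theorem~\ref{t:trees}}

The tree entropy of $T$ is $\int\log\lambda\,d\nu(\lambda)$, where $\nu$ is the spectral measure of the Laplacian of $T$ at a vertex, averaged over the layers. Lyons~\cite{L05,L10} proved that $\frac1n\log\tau$ tends to this value along any sequence of connected graphs of bounded degree converging locally to $T$. Such a sequence of average degree $\a$ exists: build a finite graph with the layer structure of $T$, and take connected covers of large girth of one of its components. So $h(\a)$ is at least the tree entropy.

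For $\beta>2$ put
\[
\hat h(\beta)=\int_0^\infty\left(\frac1{1+t}-b_t(\beta)\right)dt.
\]
This converges, since $1/(t+\beta)\le b_t(\beta)\le1/(t+1)$, the upper bound coming from a star. Let $G$ have $n$ vertices and at most $\beta n/2$ edges, and add an isolated root. For $0<s<1$ the matrix-tree theorem gives $s\tau(G)\le\det(L+s)$. Hence
\begin{align*}
\frac1n\log(s\tau(G))&\le\log(1+s)+\int_s^\infty\left(\frac1{1+t}-\frac{R_t(G)}n\right)dt\\
&\le\log(1+s)+\hat h(\beta)-\int_1^2\left(\frac{R_t(G)}n-b_t(\beta)\right)dt.
\end{align*}
The last integrand is non-negative. Letting $n\to\infty$ and then $s\to0$ shows that $h\le\hat h$. By Theorem~\ref{t:allt}, $b_t(\a)=\int(\lambda+t)^{-1}d\nu$ for all $t$. So $\hat h(\a)$ is the tree entropy, and $h(\a)=\hat h(\a)$.

Along a sequence attaining $h(\a)$ the last integral tends to zero. So every subsequence has a further subsequence that is $(t,\a)$-optimal for some $t\in[1,2]$, and this converges to $T$ by Theorem~\ref{t:allt}.

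Let $J_t>0$ be the jump in the derivative of $b_t$ at $\a$. By the convexity of $b_t$,
\[
h(\a+\delta)+h(\a-\delta)-2h(\a)\le\hat h(\a+\delta)+\hat h(\a-\delta)-2\hat h(\a)\le-\delta\int_0^\infty J_t\,dt
\]
for all small $\delta>0$. Thus $h$ is not differentiable at $\a$.\qed

\section{Lower Bounds}\label{s:lower}

We return to arbitrary $\a$. The idea is to write the total resistance of the universal cover as a sum over edges, and then to bound the terms almost one at a time.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Since $a(2)=2$, we may assume that $\a>2$. In this proof $t=0$, and $\kappa-\mu x$ is a supporting line of $f$ at $\a$. As $f$ is convex and bounded above at infinity, $\mu\ge0$. So it suffices to prove that $\tilde R_0(G)+2\mu e-\kappa n\ge0$. By Lemma~\ref{l:contract} we need only consider graphs $G$ with all resistances at most $1$, and these are tame.

For an edge $xy$ take $q,q'$ from the universal cover, and put
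\[
\phi=\frac{qq'}{1-qq'},\qquad s=\tilde g_x-\phi,\qquad s'=\tilde g_y-\phi,\qquad u=s+s'.
\]
For a root edge $x\rho$ put $\phi=s'=\tilde g_\rho=0$ and $u=s=\tilde g_x$. Call $s$ the \emph{share} of the edge at $x$. By~\eqref{e:edge} we have $s=(1-q)\tilde g_x$, so the shares at each vertex are positive and sum to $1$. (The resulting identity $\sum u=n$ is a form of Foster's theorem.) Also by~\eqref{e:edge},
\[
0<u\le1,\qquad ss'=(1-u)\phi,\qquad(1-u)\tilde g_x=s(1-s).
\]
It follows that $s\tilde g_x+s'\tilde g_y=u^2+(3u-2)\phi$. Thus $\tilde R_0+2\mu e-\kappa n$ is the sum over all edges of
\[
\sigma=u^2+(3u-2)\phi-(\kappa u-2\mu),
\]
and we know that $\kappa u-2\mu\le uf(2/u)$.

If $u\le2/3$, then $\phi\le u^2/(4(1-u))$ gives
\[
u^2+(3u-2)\phi\ge\frac{u^2(2-u)}{4(1-u)}=uf_0(2/u),
\]
so $\sigma\ge0$.

Now let $u>2/3$. Since $f(2)\le1$ and $f(13/4)\le36/65$, we have $f(x)\le1-0.355(x-2)$ on $[2,3]$. Hence
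\begin{equation}\label{e:sigma}
\sigma\ge(3u-2)\phi-(1-u)(u-0.71).
\end{equation}
So $\sigma>-0.022$ always, and $\sigma\ge0$ unless $0.71<u<1$. In that range, if both shares are at most $0.71$, then $ss'\ge0.71(u-0.71)$ and $0.71(3u-2)\ge0.0923\ge(1-u)^2$. Again $\sigma\ge0$.

An edge with $\sigma<0$ therefore has a share $s\in(0.71,1)$ at some vertex $x$. Choose another edge at $x$, and mark its quantities with a subscript $1$. Then $s_1\le1-s$, so $\phi_1=\tilde g_x-s_1\ge2s-1>0.42$. Also $s_1(1-s_1)\le s(1-s)$, so $u_1\ge u>0.71$. By~\eqref{e:sigma},
\[
\sigma_1\ge0.42(3u_1-2)-0.29(u_1-0.71)>0.054.
\]
A vertex has at most one share above $0.71$, so no edge is chosen more than twice. As $0.054>2\times0.022$, the sum of $\sigma$ over all edges is non-negative.
\end{proof}

\section{Open Problems}

We have not tried to optimise $d_0$, and our estimates say nothing about the smallest degrees. There leaves can help, so some restriction is needed in Theorem~\ref{t:main}.

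\begin{question}
Is every crystal of average degree greater than $4$ optimal?
\end{question}

Between the crystals, Theorem~\ref{t:structure} leaves two types of outer vertex. It is natural to expect the rarer type to behave like a new kind of defect, producing further corners, and so on indefinitely. We have not proved this, and the exact value of $a$ at these intermediate points remains unknown.

\begin{question}
Is $a$ strictly convex for large $\a$? Are its corners dense there?
\end{question}

The crystals are optimal both for resistance and for spanning trees.

\begin{question}
Do these two problems have a common optimal limit for every sufficiently large $\a$?
\end{question}

Finally, Theorem~\ref{t:hub} reduces the two threshold conjectures of~\cite{JW} to one, but does not prove that the threshold is sharp. This remains open.

\end{document}
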